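\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,enumerate,mathrsfs,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\title{The Hamilton--Jacobi--Bellman Equation in Economic Dynamics without Concavity or Continuity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study growth models with any number of capital goods, with or without Brownian shocks, in which utility and gross investment are nondecreasing in capital but need not be concave or continuous. Under finiteness and growth assumptions, the value function is the unique nondecreasing constrained viscosity solution to the Hamilton--Jacobi--Bellman equation that satisfies two growth conditions, up to its values at points of discontinuity. For deterministic models, we describe the solutions that appear when the boundary condition is dropped, and we determine when the lower growth condition is redundant. Hosoya's uniqueness theorem for concave one-sector models follows as a special case. The results apply to threshold technologies and to discontinuous fiscal policy rules.
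\end{abstract}

\section{Introduction}
Continuous-time growth models are often solved through the Hamilton--Jacobi--Bellman (HJB) equation. This practice is justified only if the equation identifies the value function. The standard uniqueness theorems do not provide this justification, because utility is unbounded, marginal products may be infinite, and an economy without capital cannot be steered back into the interior of the state space. Hosoya \cite{HOA,HOB} showed by examples that the identification can indeed fail.

Hosoya \cite{HO} obtained a positive result that permits a kink in the fiscal policy rule. His model is deterministic and has one capital good. The technology is concave, and the utility function is concave, differentiable, and subject to Inada conditions. Near zero capital, he requires some further smoothness and a net marginal product above the discount rate. His Theorem 2 states that the value function is then the only viscosity solution that is increasing, concave, and of moderate growth.

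Concavity is used throughout that argument, and many economic models lack it. Increasing returns lead to the convex--concave technology of Skiba \cite{SK}, and threshold effects, as in Azariadis and Drazen \cite{AD}, lead to technologies with jumps. A fiscal rule with a spending cap or a trigger may destroy concavity or continuity as well. The value function of such a model may itself be nonconcave or discontinuous.

We show that {\bf monotonicity in capital} can replace all of these shape and regularity assumptions. It is implied by the assumptions of \cite{HO}, and it suffices in every dimension and in the presence of proportional Brownian shocks. Both extensions are listed as open tasks in \cite{HO}. We first prove that the value function is a constrained viscosity solution in the sense of Soner \cite{SO} (Theorem \ref{T1}). Our main result is that it is the only one that satisfies an upper and a lower growth condition (Theorem \ref{T2}).

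No boundary condition or lower growth condition appears in \cite{HO}, so we examine both in the deterministic case. Without the boundary condition, every solution in our class is the value function of a model with an outside option (Theorem \ref{T3}). The need for the lower growth condition depends on whether the planner can gain by approaching the boundary in the long run (Theorem \ref{T4}). In Hosoya's setting both conditions hold automatically. We thus recover his theorem, and extend it to nonconcave and discontinuous primitives with no boundary condition imposed (Corollary \ref{C1}).

Section 2 sets up the model, and Section 3 proves the theorems. Section 4 contains applications and counterexamples. Section 5 reviews related work, and Section 6 concludes. Two lemmas are proved in the appendix.

\section{Model and Definitions}
\subsection{Model}
For $x,y\in\R^n$, we write $x\le y$ if $x_i\le y_i$ for all $i$, and $x\ll y$ if $x_i<y_i$ for all $i$. `Nondecreasing' refers to the order $\le$. Let $\one=(1,\dots,1)$ and $|x|=\sum_i|x_i|$, and let $\|\cdot\|$ be the Euclidean norm. The positive and negative parts $x^+,x^-\ge0$ are taken coordinatewise.

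Let $B$ be the canonical $r$-dimensional Brownian motion, with completed filtration $(\mathcal F_t)$, and let $\sigma_1,\dots,\sigma_n\in\R^r$. We allow $r=0$, which is the {\bf deterministic case}. The planner's problem is
\begin{align}
\max~~~~~&\E\int_0^\infty e^{-\rho t}u(c(t),k(t))dt\nonumber\\
\mbox{subject to }~&c(t)\in C,\quad k(t)\in\R^n_+,\quad k(0)=\bar k,\label{MODEL}\\
&dk_i(t)=F_i(k(t),c(t))dt+k_i(t)\sigma_i\cdot dB(t),\quad i=1,\dots,n.\nonumber
\end{align}

\noindent{\bf Assumption 1}. $\rho>0$, and $C$ is a nonempty Borel subset of a Euclidean space. The functions $F:\R^n_+\times C\to\R^n$ and $u:C\times\R^n_+\to\R\cup\{-\infty\}$ are Borel. There are $\gamma,\kappa>0$ such that $|F(k,c)^+|\le\gamma(\kappa+|k|)$ for all $(k,c)$.

\medskip
\noindent{\bf Assumption 2}. There is $\delta\ge0$ such that, for each $c$, both $F(k,c)+\delta k$ and $u(c,k)$ are nondecreasing in $k$.

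\medskip
Assumption 2 says that additional capital does no harm, apart from depreciating at a rate of at most $\delta$.

\subsection{Admissibility and the Value Function}
A pair $(k,c)$ of progressively measurable processes with values in $\R^n_+\times C$ is {\bf admissible} if
\begin{equation}\label{ADM}
dk_i=b_i\,dt+k_i\sigma_i\cdot dB,\qquad b(t)\le F(k(t),c(t))\ \mbox{ a.e.},
\end{equation}
for a progressively measurable $b$ with locally integrable paths. Put $Z_i(t)=\exp(\sigma_i\cdot B(t)-\|\sigma_i\|^2t/2)$. Then (\ref{ADM}) is a property of individual paths: $k_i/Z_i$ is locally absolutely continuous, with derivative at most $F_i(k,c)/Z_i$. The inequality allows free disposal. By the next lemma and Assumption 2, this does not change the value of (\ref{MODEL}).

\begin{lem}\label{L1}
Under Assumptions 1--2, for every admissible $(k,c)$ there is $\tilde k\ge k$ such that $\tilde k(0)=k(0)$ and $(\tilde k,c)$ satisfies the state equation in $(\ref{MODEL})$.
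\end{lem}

Let $A_{\bar k}$ be the set of admissible pairs with $k(0)=\bar k$, and write $J_\tau=\int_0^\tau e^{-\rho t}u(c(t),k(t))dt$.

\medskip
\noindent{\bf Assumption 3}. For every $\bar k\gg0$, (a) $\sup_{A_{\bar k}}\E\int_0^\infty e^{-\rho t}u(c,k)^+dt<\infty$, and (b) some pair in $A_{\bar k}$ satisfies $\E J_\infty>-\infty$.

\medskip
The {\bf value function} $\bar V(\bar k)=\sup_{A_{\bar k}}\E J_\infty$ is then real-valued on $\R^n_{++}$. Our last assumption corresponds to Assumption 5 of \cite{HO}. It serves only to bound the growth of the value.

\medskip
\noindent{\bf Assumption 4}. There are $M>0$ and $\alpha\in\,]0,1[$ such that $\alpha\gamma<\rho$ and $u(c,k)\le M(\kappa+|k|+|F(k,c)^-|)^\alpha$ for all $(k,c)$.

\subsection{HJB Equation}
For $p\ge0$, let $H(k,p)=\sup_{c\in C}\{p\cdot F(k,c)+u(c,k)\}$. For all other $p$, let $H(k,p)=+\infty$, in accordance with free disposal. The HJB equation is
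\begin{equation}\label{HJB}
\rho V=H(k,DV)+\mathcal LV,\qquad \mathcal LV=\frac12\sum_{i,j}(\sigma_i\cdot\sigma_j)k_ik_j\frac{\partial^2V}{\partial k_i\partial k_j}.
\end{equation}
Following Ishii \cite{IS}, we interpret it through the upper and lower semi-continuous envelopes $H^*$ and $H_*$ of $H$ on $\R^n_+\times\R^n$. The envelopes of a nondecreasing $V:\R^n_{++}\to\R\cup\{-\infty\}$ are
\[V^*(k)=\inf_{y\gg k}V(y)\quad(k\ge0),\qquad V_*(k)=\sup_{0\ll x\ll k}V(x)\quad(k\gg0).\]
They determine each other, and $V^*(x)\le V_*(y)$ whenever $x\ll y$. We write $V\simeq W$ if $V^*=W^*$. In this case $V=W$ wherever either function is continuous, and hence almost everywhere.

Such a function $V$ is a {\bf subsolution at} $k\ge0$ if either $V^*(k)=-\infty$, or
\[\rho V^*(k)\le H^*(k,D\varphi(k))+\mathcal L\varphi(k)\]
for every $C^2$ function $\varphi$ such that $V^*-\varphi$ has a local maximum at $k$ relative to $\R^n_+$. It is a {\bf supersolution} if it is real-valued and
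\[\rho V_*(k)\ge H_*(k,D\varphi(k))+\mathcal L\varphi(k)\]
whenever $k\gg0$, $\varphi$ is $C^2$, and $V_*-\varphi$ has a local minimum at $k$.\footnote{This is the usual terminology for $\rho V-H-\mathcal LV=0$. The two names are interchanged in \cite{HO}.} At such a minimum, monotonicity gives $D\varphi(k)\ge0$.

A {\bf viscosity solution} is a supersolution that is a subsolution at every $k\gg0$. It is {\bf constrained} if it is also a subsolution at every boundary point of $\R^n_+$. These notions depend only on the envelopes, so uniqueness can hold only up to $\simeq$.

\subsection{Growth Conditions}
For $z\ge0$, the {\bf pure depreciation path} is $\zeta^z_i(t)=e^{-\delta t}Z_i(t)z_i$. Throughout, a term with the factor $e^{-\rho\tau}$ is zero on $\{\tau=\infty\}$. For a nondecreasing $V:\R^n_{++}\to\R$, consider the following conditions. Each is required for every admissible pair with $k(0)\gg0$ and every sequence of stopping times $\tau_j\uparrow\infty$.
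\begin{enumerate}
\item[(G)] $\E[e^{-\rho\tau_j}V^*(k(\tau_j))^+]\to0$.
\item[(L)] If $\E J_\infty>-\infty$ and $z\gg0$, then $\E[e^{-\rho\tau_j}V^*(k(\tau_j)+\zeta^z(\tau_j))^-]\to0$.
\end{enumerate}
Let $\mathscr W$ be the set of nondecreasing functions that satisfy both. If $r=0$, (G) reads $\limsup_{T\to\infty}e^{-\rho T}V^*(k(T))\le0$.

Condition (G) implies that $e^{-\rho\tau}V^*(k(\tau))^+$ is integrable for every stopping time $\tau$. To see this, take $\tau_j=\tau$ on $\{\tau<\infty,\ |k(\tau)|>j\}$ and $\tau_j=\infty$ elsewhere.

\begin{lem}\label{L2}
Suppose that Assumptions 1--2 hold and $V:\R^n_{++}\to\R$ is nondecreasing.
\begin{enumerate}[i)]
\item If $V(k)\le M(\kappa+|k|)^\alpha$, where $0<\alpha<1$ and $\alpha\gamma<\rho$, then {\rm(G)} holds.
\item If $V(s\one)\ge-Ms^{-\beta}$ for $0<s\le1$, where $\beta>0$ and $\beta\delta+\beta(\beta+1)\|\sigma_i\|^2/2<\rho$ for all $i$, then {\rm(L)} holds.
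\item Under Assumption 4, the supremum in Assumption 3(a) is at most a constant times $(\kappa+|\bar k|)^\alpha$.
\end{enumerate}
\end{lem}

\section{Results}
\subsection{Dynamic Programming}
We need several auxiliary problems in which the planner may stop, and we treat them together. This subsection uses only Assumptions 1, 2, and 3(a).

A {\bf plan} is an admissible pair together with a stopping time $\tau\le\infty$. It is {\bf interior} if there is a constant $\ell>0$ such that, almost surely, $k(t)\ge\ell\one$ for all finite $t\le\tau$. When $r=0$, it is {\bf persistent} if $\tau=\infty$ and $\limsup_{t\to\infty}\min_ik_i(t)>0$.

Let $\mathcal P$ be the class of all plans, of interior plans, or of persistent plans. For a nondecreasing Borel function $g:\R^n_+\to\R\cup\{-\infty\}$ and $\bar k\gg0$, define
\begin{equation}\label{AUX}
v(\bar k)=\sup\E X,\qquad X=J_\tau+e^{-\rho\tau}g(k(\tau)).
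\end{equation}
The supremum is over the plans in $\mathcal P$ that start at $\bar k$ and for which both terms of $X$ have integrable negative parts. If $\mathcal P$ is the class of all plans, we write $v=V_g$. Thus $\bar V=V_{-\infty}$. We use three operations on plans.

{\bf Shifting}. By Assumption 2, replacing $k$ with $k+\zeta^z$ gives a plan of the same class and lowers neither term of $X$. Hence $v$ is nondecreasing, and a plan starting at any $x\ge0$ satisfies $\E X\le v^*(x)$.

{\bf Conditioning}. Let $\theta\le\tau$ be a stopping time, and freeze the path of $B$ up to $\theta<\infty$. The later increments form an independent Brownian motion, and admissibility is a property of paths. By Fubini's theorem, for almost every frozen path, the rest of the plan is a plan of the same class starting at $k(\theta)$ (compare \cite{CTT}). Hence
\begin{equation}\label{COND}
\E[X|\mathcal F_\theta]\le J_\theta+e^{-\rho\theta}v^*(k(\theta)).
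\end{equation}

{\bf Pasting}. Suppose that a pair is admissible up to a stopping time $\theta$. From a countable family of plans, choose one with initial point $y\le k(\theta)$, by a rule that is Borel in $k(\theta)$. Run it after $\theta$, driven by the later increments of $B$ and shifted by $k(\theta)-y$. The result is a plan.

\begin{prop}\label{P1}
Let $v$ be given by $(\ref{AUX})$, and suppose that $v<+\infty$.
\begin{enumerate}[i)]
\item $v$ is a subsolution at every $k^0\ge0$ such that $v^*(k^0)>g^*(k^0)$.
\item If $v$ is real-valued, then it is a supersolution.
\end{enumerate}
\end{prop}

\begin{proof}
i) Suppose that a test function $\varphi$ with $\varphi(k^0)=v^*(k^0)$ violates the subsolution inequality. Add $\|y-k^0\|^4$ to $\varphi(y)$. Then there are a closed ball $K$ centred at $k^0$ and $\eta>0$ such that
\[H(\cdot,D\varphi)+\mathcal L\varphi\le\rho(\varphi-\eta),\qquad g\le\varphi-\eta\qquad\mbox{on }K\cap\R^n_+,\]
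and $v^*\le\varphi-\eta$ on $\partial K\cap\R^n_+$. The first inequality forces $D\varphi\ge0$ on $K\cap\R^n_+$.

Take a plan counted in $v(y)$, where $0\ll y\in K$. Let $\theta$ be the minimum of $\tau$ and the hitting time of $\partial K$. Before $\theta$, we have $D\varphi\cdot b+u\le H(k,D\varphi)$. The stochastic integral in It\^o's formula is bounded in $L^2$ up to $\theta$, so
\[\E[J_\theta+e^{-\rho\theta}(\varphi(k(\theta))-\eta)]\le\varphi(y)-\eta.\]
The left-hand side is at least $\E X$: use $g\le\varphi-\eta$ on $\{\theta=\tau\}$, and (\ref{COND}) on $\{\theta<\tau\}$. Thus $v(y)\le\varphi(y)-\eta$. Letting $y\downarrow k^0$ gives a contradiction.

ii) Suppose that a test function $\varphi$ with $\varphi(k^0)=v_*(k^0)$ violates the supersolution inequality at $k^0\gg0$. Since $H_*(k^0,p)\le\liminf_{x\to k^0}H(x,p)$, there are $0\ll x\ll k^0$ and $c\in C$ such that, with $b(y)=F(x,c)-\delta(y-x)$, the function
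\[Q=D\varphi\cdot b+u(c,x)+\mathcal L\varphi-\rho\varphi\]
is positive at $k^0$. Subtract $\|y-k^0\|^4$ from $\varphi(y)$. Then there are a closed ball $K\subset\{y\,|\,y\gg x\}$ centred at $k^0$ and $\eta>0$ such that $Q\ge\rho\eta$ on $K$ and $v_*\ge\varphi+\eta$ on $\partial K$.

From $y\in K$, use the constant control $c$ and the affine drift $b(k)$ until the hitting time $\theta$ of $\partial K$. By Assumption 2, this is admissible and $u(c,k)\ge u(c,x)$. It\^o's formula gives
\[\E[J_\theta+e^{-\rho\theta}(\varphi(k(\theta))+\eta)]\ge\varphi(y)+\eta.\]
For each $w\in\partial K$, some plan in $\mathcal P$ starts at a point $w'\ll w$ and has expected payoff above $\varphi(w)+\eta/2$. The same plan serves for all points near $w$, so finitely many plans serve for $\partial K$. Pasting them at $\theta$ gives a plan in $\mathcal P$. Hence $v\ge\varphi+\eta/2$ on $K$, which contradicts $v_*(k^0)=\varphi(k^0)$.
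\end{proof}

\subsection{Necessity of the HJB Equation}
\begin{thm}\label{T1}
Under Assumptions 1--3, $\bar V$ is a constrained viscosity solution to $(\ref{HJB})$ and satisfies {\rm(L)}. If Assumption 4 also holds, then $\bar V\in\mathscr W$.
\end{thm}

\begin{proof}
The first claim is Proposition \ref{P1} with $g\equiv-\infty$. If $\E J_\infty>-\infty$, then (\ref{COND}) gives
\[\E[e^{-\rho\tau_j}\bar V^*(k(\tau_j))^-]\le\E\int_{\tau_j}^\infty e^{-\rho t}u(c,k)^-dt\to0,\]
and (L) follows by monotonicity. The last claim follows from i) and iii) of Lemma \ref{L2}.
\end{proof}

\subsection{Comparison of Solutions}
The usual comparison argument evaluates $H$ at two points that are forced together, and relies on its continuity. We instead keep the two points strictly ordered. The following inequality then takes the place of continuity.

\begin{lem}\label{L3}
Under Assumptions 1--2, if $0\le x\ll y$, $q\ge0$, and $\lambda>0$, then
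\[H^*(x,q+\lambda\one)\le H_*(y,q)+\delta q\cdot(y-x)+\lambda\gamma(\kappa+|x|).\]
\end{lem}

\begin{proof}
Let $(x',p')$ be near $(x,q+\lambda\one)$ and $(y',q')$ be near $(y,q)$, so that $x'\le y'$ and $p'\ge q'$. We may assume that $q'\ge0$, since otherwise $H(y',q')=+\infty$. For every $c$,
\begin{align*}
p'\cdot F(x',c)+u(c,x')\le{}&q'\cdot F(y',c)+u(c,y')+\delta q'\cdot(y'-x')\\
&+\gamma(\kappa+|x'|)\max_i(p'_i-q'_i).
\end{align*}
Take the supremum over $c$, the upper limit in $(x',p')$, and the lower limit in $(y',q')$.
\end{proof}

We also use Theorem 3.2 of Crandall, Ishii, and Lions \cite{CIL}, in the following form. Let $U$ and $-W$ be upper semi-continuous real functions on locally compact subsets of $\R^n$. Let $\Psi$ be $C^2$, and suppose that $U(x')-W(y')-\Psi(x',y')$ has a local maximum at $(x,y)$. Put $A=D^2\Psi(x,y)$. Then, for every $\nu>0$, there are symmetric matrices $P_1,P_2$ such that
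\begin{equation}\label{SUM}
\begin{gathered}
(D_x\Psi,P_1)\in\bar J^{2,+}U(x),\qquad(-D_y\Psi,P_2)\in\bar J^{2,-}W(y),\\
\mathrm{diag}(P_1,-P_2)\le A+\nu A^2.
\end{gathered}
\end{equation}
Here $\bar J^{2,+}U(x)$ consists of the limits of $(D\varphi_j(x_j),D^2\varphi_j(x_j))$, where $U-\varphi_j$ has a local maximum at $x_j$ and $(x_j,U(x_j))\to(x,U(x))$. The set $\bar J^{2,-}$ is defined with minima.

\begin{prop}\label{P2}
Suppose that Assumptions 1--2 hold. Let $W$ be a supersolution. Let $U:\R^n_{++}\to\R\cup\{-\infty\}$ be nondecreasing, and a subsolution at every $x\ge0$ such that $U^*(x)>W^*(x)$. If $U^*\le W^*+N$ for some constant $N$, then $U^*\le W^*$.
\end{prop}

\begin{proof}
Choose $\alpha\in\,]0,1[$ and $\beta>0$ so small that $\alpha\gamma\le\rho$ and $\beta\delta+\beta(\beta+1)\|\sigma_i\|^2/2\le\rho$ for all $i$. On $\{(x,y)\,|\,0\le x\ll y\}$, define
\[\Phi(x,y)=\psi(x)+\psi(y)+\sum_i(y_i-x_i)^{-\beta},\qquad\psi(x)=(\kappa+\one\cdot x)^\alpha.\]
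Suppose that the claim is false. For small $\varepsilon>0$, the upper semi-continuous function $U^*(x)-W_*(y)-\varepsilon\Phi(x,y)$ then has a positive supremum. It is at most $N-\varepsilon\Phi$, and $\Phi$ has compact sublevel sets. Hence the supremum is attained at some $(x,y)$.

Put $p=\varepsilon D_x\Phi(x,y)$ and $q=-\varepsilon D_y\Phi(x,y)$. Since $q$ is the gradient of a test function for $W_*$, we have $q\ge0$. Moreover, $q_i\le\varepsilon\beta(y_i-x_i)^{-\beta-1}$ and $p=q+\lambda\one$, where
\[\lambda=\varepsilon\alpha\left[(\kappa+|x|)^{\alpha-1}+(\kappa+|y|)^{\alpha-1}\right].\]
Lemma \ref{L3} and $|x|\le|y|$ give
\begin{equation}\label{FIRST}
H^*(x,p)\le H_*(y,q)+\varepsilon\beta\delta\sum_i(y_i-x_i)^{-\beta}+\varepsilon\alpha\gamma(\psi(x)+\psi(y)).
\end{equation}

Apply (\ref{SUM}) to $U^*$, $W_*$, and $\Psi=\varepsilon\Phi$ near $(x,y)$.\footnote{To avoid the value $-\infty$, replace $U^*$ with $\max\{U^*,U^*(x)-1\}$. The local maximum persists, and the new function equals $U^*$ at the points $x_j$ for large $j$.} The approximating points satisfy $U^*(x_j)>W_*(y)\ge W^*(x_j)$ for large $j$, so $U$ is a subsolution there. Let $s^l(x)=(\sigma_{il}x_i)_{i=1}^n$ for $l=1,\dots,r$. By the semi-continuity of $H^*$ and $H_*$,
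\begin{align*}
\rho U^*(x)&\le H^*(x,p)+\tfrac12\textstyle\sum_ls^l(x)\cdot P_1s^l(x),\\
\rho W_*(y)&\ge H_*(y,q)+\tfrac12\textstyle\sum_ls^l(y)\cdot P_2s^l(y).
\end{align*}
Together with (\ref{FIRST}), these show that both Hamiltonians are finite. Test the matrix inequality in (\ref{SUM}) on the vectors $(s^l(x),s^l(y))$. Since $\psi$ is concave, the difference of the two second-order terms is at most
\[\frac\varepsilon2\beta(\beta+1)\sum_i\|\sigma_i\|^2(y_i-x_i)^{-\beta}+O(\nu).\]
Subtract, use (\ref{FIRST}), and let $\nu\to0$. We obtain $\rho(U^*(x)-W_*(y))\le\rho\varepsilon\Phi(x,y)$, although the maximum is positive. This is a contradiction.
\end{proof}

\subsection{Sufficiency of the HJB Equation}
Proposition \ref{P2} cannot be applied directly to a solution $V$ and $\bar V$, because their difference is not known to be bounded. We apply it instead to stopping problems whose terminal payoff is built from $V$. For these problems the bound holds by construction.

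\begin{prop}\label{P3}
Suppose that Assumptions 1--3 hold.
\begin{enumerate}[i)]
\item If $V$ is a supersolution, then every interior plan with $\E J_\tau>-\infty$ satisfies
\[\E[J_\tau+e^{-\rho\tau}V^*(k(\tau))]\le V^*(k(0)).\]
\item If $V$ is a constrained viscosity solution, then for all $\bar k\gg0$ and $\eta>0$ there is an interior plan starting at $\bar k$ such that $\E J_\tau>-\infty$ and
\[\E[J_\tau+e^{-\rho\tau}V_*(k(\tau))]\ge V_*(\bar k)-\eta,\qquad\E e^{-\rho\tau}\le\tfrac12.\]
\end{enumerate}
\end{prop}

\begin{proof}
i) Suppose that the plan stays in $S=\{k\ge\ell\one\}$ up to $\tau$. For $m>0$, let $u_m=\min\{u,m\}$ and $g_m=\min\{V^*,m\}$ when $k\in S$, and let both be $-\infty$ otherwise. The utility $u_m$ satisfies Assumptions 1, 2, and 3(a). Let $U$ be the value (\ref{AUX}) for $u_m$, $g_m$, and the class of all plans.

We have $U\le m/\rho+m$, and $U=-\infty$ outside $S$. Since $V^*$ is bounded below on $S$, it follows that $U^*\le V^*+N$ for some $N$. The Hamiltonian of $u_m$ is at most $H$, and $g_m^*\le V^*$. By Proposition \ref{P1}, $U$ is therefore a subsolution to (\ref{HJB}) wherever $U^*>V^*$. Proposition \ref{P2} gives $U^*\le V^*$. In particular, the truncated payoff of the given plan has expectation at most $V^*(k(0))$. Let $m\to\infty$ and use monotone convergence.

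ii) Put $N=2(V^*(\bar k)-V_*(\bar k)+\eta)$. Let $W$ be the value (\ref{AUX}) for interior plans and the terminal payoff $V_*-N$, extended by $-\infty$ to the boundary. Stopping at once shows that $W\ge V_*-N$, and i) shows that $W\le V^*$. Thus $W$ is a supersolution by Proposition \ref{P1}, and $V^*\le W^*+N$. Proposition \ref{P2} gives $V^*\le W^*$, and hence $V_*\le W$. Some interior plan therefore satisfies
\[\E[J_\tau+e^{-\rho\tau}V_*(k(\tau))]\ge V_*(\bar k)-\eta+N\,\E e^{-\rho\tau}.\]
By i), the left-hand side is at most $V^*(\bar k)$. Both claims follow.
\end{proof}

We can now prove the main theorem.

\begin{thm}\label{T2}
Suppose that Assumptions 1--3 hold, and let $V:\R^n_{++}\to\R$ be nondecreasing.
\begin{enumerate}[i)]
\item If $V$ is a supersolution that satisfies {\rm(L)}, then $V^*\ge\bar V^*$.
\item If $V$ is a constrained viscosity solution that satisfies {\rm(G)}, then $V^*\le\bar V^*$.
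\end{enumerate}
Consequently, under Assumptions 1--4, $V\simeq\bar V$ if and only if $V$ is a constrained viscosity solution to the HJB equation and $V\in\mathscr W$.
\end{thm}

\begin{proof}
i) Take $\bar k,z\gg0$ and a pair in $A_{\bar k}$ with $\E J_\infty>-\infty$. Let $\tau_j$ be the first time at which a coordinate of $k+\zeta^z$ is at most $1/j$. Then $\tau_j\uparrow\infty$, and the shifted pair stopped at $\tau_j$ is interior. By Proposition \ref{P3},
\[V^*(\bar k+z)\ge\E J_{\tau_j}-\E[e^{-\rho\tau_j}V^*(k(\tau_j)+\zeta^z(\tau_j))^-].\]
By (L), the right-hand side tends to $\E J_\infty$. Thus $V^*(\bar k+z)\ge\bar V(\bar k)$ for all $\bar k,z\gg0$, which proves i).

ii) Fix $\bar k\gg0$ and $\eta>0$. Put $\eta_j=2^{-j}\eta$, $\tau_0=0$, and $k(0)=\bar k$. Suppose that a pair has been constructed up to $\tau_j$, with $k(\tau_j)\gg0$ on $\{\tau_j<\infty\}$. On this event, let $y$ be the first rational point, in a fixed enumeration, such that
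\[0\ll y\le k(\tau_j),\qquad V_*(y)\ge V_*(k(\tau_j))-\eta_j.\]
It exists because $V_*$ is lower semi-continuous. Paste the plan given by ii) of Proposition \ref{P3} for $y$ and $\eta_j$, and let $\tau_{j+1}$ be the time at which it stops. On $\{\tau_j=\infty\}$, put $\tau_{j+1}=\infty$.

We have $\E e^{-\rho\tau_j}\le2^{-j}$. Hence $\tau_j\uparrow\infty$ almost surely, and the construction defines a pair in $A_{\bar k}$. Let $X_j=J_{\tau_j}+e^{-\rho\tau_j}V_*(k(\tau_j))$. By Assumption 3 and (G), $X_j^+$ is integrable. By construction, $\E[X_{j+1}|\mathcal F_{\tau_j}]\ge X_j-2\eta_j$. Therefore,
\[V_*(\bar k)-4\eta\le\E X_j\le\E J_{\tau_j}+\E[e^{-\rho\tau_j}V^*(k(\tau_j))^+].\]
Again by Assumption 3 and (G), the right-hand side tends to $\E J_\infty\le\bar V(\bar k)$. Thus $V_*\le\bar V$, which proves ii). The last claim follows from i), ii), and Theorem \ref{T1}.
\end{proof}

Without Assumption 4, the equation still characterizes $\bar V$: it is the least constrained viscosity solution that satisfies (L).

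\subsection{The Side Conditions in Deterministic Models}
We first drop the boundary condition. Call $g$ an {\bf outside option} if $g=\max_ig_i$, where $g_i:\R^n_+\to\R\cup\{-\infty\}$ is nondecreasing, Borel, and independent of $k_i$. One may read $g_i$ as a terminal payment that is available once the $i$-th stock has been given up. Let $\mathbf e_i$ be the $i$-th unit vector.

\begin{thm}\label{T3}
Suppose that $r=0$ and Assumptions 1--3 hold. If $g$ is an outside option and $V_g$ is finite, then $V_g$ is a viscosity solution. Conversely, every viscosity solution $V\in\mathscr W$ satisfies $V\simeq V_g$ for the outside option
\[g(k)=\max_iV^*(k-k_i\mathbf e_i).\]
\end{thm}

\begin{proof}
By Proposition \ref{P1}, $V_g$ is a supersolution. Let $V_g^*-\varphi$ have a local maximum at $k\gg0$. Unless $D\varphi(k)\gg0$, we have $H^*(k,D\varphi(k))=+\infty$, and there is nothing to prove. If $D\varphi(k)\gg0$, then for each $i$ and small $h>0$,
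\[g_i^*(k)=g_i^*(k-h\mathbf e_i)\le V_g^*(k-h\mathbf e_i)<V_g^*(k),\]
and i) of Proposition \ref{P1} applies.

For the converse, note that $g\le V^*$, with equality on the boundary. A plan with $\tau=\infty$ has payoff at most $V^*(k(0))$ by i) of Theorem \ref{T2}. A plan with $\tau<\infty$ becomes interior after a shift by $z\gg0$, so the same bound follows from i) of Proposition \ref{P3} as $z\downarrow0$. Hence $V_g\le V^*$.

Now repeat the proof of ii) of Proposition \ref{P3} with the terminal payoff $\max\{V_*-N,g\}$. Then $W^*\ge g=V^*$ on the boundary, so Proposition \ref{P2} does not require the subsolution property there. We obtain either a plan as in that statement, or a plan with $J_\tau+e^{-\rho\tau}g(k(\tau))\ge V_*(\bar k)-\eta$. Paste these plans as in Theorem \ref{T2}, and finish with the first plan of the second kind. If there is one, then $V_g(\bar k)\ge V_*(\bar k)-4\eta$. If there is none, the same bound holds for $\bar V(\bar k)\le V_g(\bar k)$. Thus $V_*\le V_g\le V^*$.
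\end{proof}

For $n=1$, a solution in $\mathscr W$ is therefore determined up to $\simeq$ by the single number $V(0+)$.

We next drop (L). Let $V^\circ\le\bar V$ be the supremum of $J_\infty$ over persistent plans.

\begin{thm}\label{T4}
Suppose that $r=0$ and Assumptions 1--3 hold. If $V^\circ\simeq\bar V$, then every supersolution satisfies {\rm(L)}. If Assumption 4 holds and $V^\circ$ is real-valued, then $\bar V$ is, up to $\simeq$, the only constrained viscosity solution satisfying {\rm(G)} if and only if $V^\circ\simeq\bar V$. Moreover, each of the following implies $V^\circ\simeq\bar V$.
\begin{enumerate}[1)]
\item $\delta=0$.
\item $C$ is convex, $u$ and all $F_i$ are concave, and $F(k^0,c^0)\ge0$ and $u(c^0,k^0)>-\infty$ for some $k^0\gg0$ and $c^0\in C$.
\item $n=1$, and for some $\varepsilon>0$ every $F(\cdot,c)$ is nondecreasing on $[0,\varepsilon]$.
\end{enumerate}
\end{thm}

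\begin{proof}
Let $V$ be a supersolution. Shift a persistent plan with finite payoff by $z\gg0$, and apply i) of Proposition \ref{P3} at times $T_j\to\infty$ such that $k(T_j)\ge\ell\one$ for a fixed $\ell>0$. This gives $J_\infty\le V^*(k(0)+z)$, and so $V^\circ\le V^*$. If $V^\circ\simeq\bar V$, then $V^*\ge\bar V^*$, and $V$ inherits (L) from $\bar V$. Theorem \ref{T2} now gives the `if' part. For the `only if' part, a real-valued $V^\circ$ is a constrained viscosity solution by Proposition \ref{P1}, and it inherits (G) from $\bar V$.

For the last claim, take $0\ll x\ll y$ and $(k,c)\in A_x$ with $J_\infty>-\infty$. It suffices to show that $V^\circ(y)\ge J_\infty$. Under 1), the path $k+y-x$ is admissible and persistent. Under 2), the pair $(1-\lambda)(k,c)+\lambda(k^0,c^0)$ is admissible and persistent, and starts below $y$ for small $\lambda>0$. Its payoff is at least $(1-\lambda)J_\infty+\lambda u(c^0,k^0)/\rho$, and we let $\lambda\to0$. Under 3), either $k$ is already persistent, or $k(t)\le\varepsilon/2$ after some time $T$. In the latter case, use the path $k(t)+ze^{-\delta\min\{t,T\}}$ with $z=\min\{y-x,\varepsilon/2\}$.
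\end{proof}

\section{Examples}
\subsection{Case of the One-Sector Model}
In one dimension, the boundary condition takes an explicit form.

\begin{cor}\label{C1}
Suppose that $n=1$, $r=0$, Assumptions 1--3 hold, and $\limsup_{k\downarrow0}\sup_cF(k,c)\le0$. Let $V$ be a viscosity solution.
\begin{enumerate}[i)]
\item $V$ is constrained if and only if
\begin{equation}\label{BC}
\rho V(0+)\le\inf_{p>0}H^*(0,p)\quad\mbox{or}\quad\limsup_{k\downarrow0}\frac{V(k)-V(0+)}{k}=+\infty.
\end{equation}
\item Suppose also that $H(k,p)<+\infty$ for $k,p>0$, and that for some $\rho'>\rho$ and $\varepsilon>0$, $F(k,c)-\rho'k$ is nondecreasing in $k\in[0,\varepsilon]$ for every $c$. If $V$ satisfies {\rm(G)} and is increasing and concave near $0$, then $V\simeq\bar V$.
\end{enumerate}
\end{cor}

\begin{proof}
For $p\ge0$ and $\lambda>0$, we have $H(k,p+\lambda)\le H(k,p)+\lambda\sup_cF(k,c)$. Hence $H^*(0,\cdot)$ is nonincreasing. It equals $+\infty$ for $p\le0$.

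i) The first alternative in (\ref{BC}) gives the subsolution inequality for every test function. Under the second, no test function exists. If both fail, then $\varphi(k)=pk$ is a test function that violates the inequality for large $p$.

ii) By Theorem \ref{T2} and 3) of Theorem \ref{T4}, it suffices to prove (\ref{BC}). Suppose that it fails. Then $V(0+)$ and $p_0=V'(0+)>0$ are finite. Testing with supporting lines at points tending to $0$, we obtain $\rho V(0+)\le H^*(0,p_0)$.

Let $y>0$ be a small point at which $V$ has a second-order expansion; almost every small point has this property. Put $p=V'(y)\in\,]0,p_0]$. For $0<x<y$ and $0<q<p$, Lemma \ref{L3} gives
\[\rho V(0+)\le H^*(0,p)\le H(x,q)+\delta qx+(p-q)\gamma\kappa.\]
The function $H(x,\cdot)$ is thus finite and convex on $\R_{++}$, so we may let $q\uparrow p$. On the other hand, the supersolution property and the hypothesis on $F$ give
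\[\rho V(y)\ge H_*(y,p)\ge H(x,p)+\rho'p(y-x).\]
Combining these and letting $x\downarrow0$, we find that $\rho(V(y)-V(0+))\ge\rho'V'(y)y$. Divide by $y$ and let $y\downarrow0$. Then $\rho p_0\ge\rho'p_0$, a contradiction.
\end{proof}

Let us check that this contains Theorem 2 of \cite{HO}. Suppose that Assumptions 1--5 of that paper hold. There, $u$ is nondecreasing, and $F(k,c)+d_1k$ is concave in $k$ and bounded below on $\R_+$, hence nondecreasing. This gives our Assumption 2. Assumption 5 of \cite{HO} gives
\[F(k,c)\le\gamma(\kappa+k)-ac,\qquad u(c,k)\le M(1+c+k)^\alpha\]
for suitable positive constants with $\alpha\gamma<\rho$. Here $\alpha=1-\theta$ if the risk aversion parameter $\theta$ of that assumption is below $1$, and $\alpha$ is arbitrarily small otherwise. Since $ac\le\gamma(\kappa+k)+F^-$, our Assumptions 1 and 4 follow, and so does 3(a). Propositions 2 and 1 of \cite{HO} give Assumption 3(b) and the finiteness of $H$, respectively. Also, $\sup_cF(k,c)=F(k,0)\to0$ as $k\downarrow0$. By Lemma \ref{L1}, our $\bar V$ is the value function of \cite{HO} for locally integrable consumption. It is concave, so $V\simeq\bar V$ means $V=\bar V$.

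A nondecreasing solution in the sense of \cite{HO} is one in our sense, because $H_*\le H\le H^*$. The growth condition of \cite{HO} is imposed along the path with zero consumption. This path dominates every admissible path, so that condition implies (G). Finally, the last inequality of Assumption 6 of \cite{HO} and concavity give the hypothesis on $F$ in ii). Hosoya's uniqueness theorem follows.\footnote{For locally bounded consumption, Theorem 1 of \cite{HO} shows that the value function is one of the solutions just considered, so this case is covered as well.} The differentiability requirements of his Assumption 6 are not needed, and $V$ need only be concave near zero.

If Assumption 6 is deleted altogether, 2) of Theorem \ref{T4} still applies. Hence, among all viscosity solutions satisfying (G), concave or not, $\bar V$ is the only one that satisfies (\ref{BC}).

\subsection{A Discontinuous Fiscal Policy}
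Let $n=1$, and let the volatility be arbitrary. Output is $f(k)$, where $f:\R_+\to\R_+$ is any nondecreasing function with $f(k)\le\gamma(\kappa+k)$. When the share $s\le1$ of output is consumed, the government spends $\phi(s)f(k)$. Here $\phi:[0,1]\to[0,1]$ is any Borel function with $s+\phi(s)\le1$. The government spends nothing when consumption exceeds output. The Keynesian rule of \cite{HO} has the form $\phi(s)=b(a-s)^+$ with $0<a,b<1$. Rules with caps and triggers are now also allowed.

Take $C=\R_+$, and define consumption $x$ and the drift by
\[(x(k,c),F(k,c))=\begin{cases}(cf(k),\ (1-c-\phi(c))f(k)-\delta k)&\mbox{if }c\le1,\\(f(k)+c-1,\ 1-c-\delta k)&\mbox{if }c>1.\end{cases}\]
Let $u(c,k)=\log x(k,c)$.

\begin{prop}
For all such $f$ and $\phi$, and all $\rho>0$, $\delta\ge0$, and $\sigma_1$, the value function is, up to $\simeq$, the unique constrained viscosity solution for which $|V(k)|/(1+|\log k|)$ is bounded.
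\end{prop}

\begin{proof}
Assumptions 1--2 are immediate. Since $x\le f(k)+F^-$, Assumption 4 holds for every small $\alpha$. The control $c=1+\rho k$ makes $k$ a geometric Brownian motion and gives $x\ge\rho k$. Hence Assumption 3 holds, and $\bar V(k)\ge\rho^{-1}\log k-M$ for some $M$.

For the upper bound, apply iii) of Lemma \ref{L2} to the utility $x^\alpha$. Jensen's inequality gives
\[\alpha\rho\,\E J_\infty\le\log\E\int_0^\infty\rho e^{-\rho t}x^\alpha dt\le\alpha\log(\kappa+\bar k)+M'.\]
Thus $\bar V$ has the stated growth. By Lemma \ref{L2} with small $\alpha$ and $\beta$, every nondecreasing function with this growth lies in $\mathscr W$. Theorem \ref{T2} applies.
\end{proof}

Discontinuous value functions do occur here. Let $r=0$, $\phi=0$, and $\delta>0$. Let $f(k)=\delta k/2$ for $k<1$ and $f(k)=L>\delta$ for $k\ge1$. No path starting below $1$ reaches $1$, so $\bar V(1-)$ does not depend on $L$. Since $\bar V(1)\ge\rho^{-1}\log(L-\delta)$, the value function jumps when $L$ is large.

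\subsection{Counterexamples}
The boundary condition cannot be removed from Theorem \ref{T2}. Under Assumptions 1--4 with $r=0$, Theorem \ref{T3} and Lemma \ref{L2} show that $V_g$ is a solution in $\mathscr W$ for every constant $g$, and it differs from $\bar V$ when $g$ is large. The following examples, with $n=1$, $r=0$, and $\rho=1$, concern the other hypotheses.
\begin{enumerate}[1)]
\item {\it Continuity cannot replace Assumption 2.} Let $C$ be a singleton, $F=2\sqrt{|k-1|}$, and $u=\sqrt{(k-1)^+}$. Assumptions 1, 3, and 4 hold. For $a\in[0,1]$, let $V(k)=ae^{-\sqrt{1-k}}$ for $k<1$ and $V(k)=1+\sqrt{k-1}$ for $k\ge1$. The equation holds classically for $k\ne1$. At $1$ there is no test function from above, and $V_*(1)=a\ge0=H(1,p)$ for $p\ge0$. At $0$ every test slope $p$ satisfies $H(0,p)=2p\ge V(0+)$. All these functions are therefore nonnegative constrained solutions that satisfy (G).
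\item {\it Condition {\rm(L)} cannot be removed.} Let $C=[0,1]$, $F=-ck$, and $u=-(1-c)/k$, extended to $k=0$ by taking limits. Assumptions 1--4 hold, $\bar V=0$, and $H(k,p)=\max\{-kp,-1/k\}$ for $k>0$ and $p\ge0$. Every $V=-a/k$ with $0\le a\le1$ is a constrained solution that satisfies (G).
\item {\it Condition {\rm(G)} cannot be removed.} Let $F=k$ and $u=0$. Assumptions 1--4 hold, and every $V=ak$ with $a\ge0$ is a constrained solution that satisfies (L).
\end{enumerate}

\section{Discussion}
The closest uniqueness results for growth models are those of Hosoya \cite{HOA,HOB,HO}, all of which concern concave deterministic models with one sector. Bartaloni \cite{BA} treats a nonconcave one-sector technology that is $C^1$ and Lipschitz, and proves that an optimal control exists and that the value function is a viscosity solution. Calvia et al. \cite{CG} prove viscosity and regularity properties of the value function in a linear growth model on a network. Zhu \cite{ZH} uses monotonicity of solutions near zero to obtain comparison without a boundary condition, for a one-dimensional parabolic equation with locally Lipschitz coefficients.

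Several ingredients of our proofs come from earlier work. The boundary condition, and the idea of displacing one of the doubled variables into the interior, are due to Soner \cite{SO}. His characterization of the value function uses an inward pointing condition, which fails at zero capital in the models of \cite{HO}. Shifting along the pure depreciation path replaces that condition here.

The monotonicity of $F$ in Assumption 2 is the hypothesis of Lions and Seeger \cite{LS}. They use one-sided regularizations to prove comparison for monotone solutions of linear transport equations on the whole space, and they treat nonlinear systems by Tarski's theorem. Proposition \ref{P2} exploits order in the same spirit, for an equation with controls, a state constraint, and a Hamiltonian that may be infinite.

Optimality principles of the type in Proposition \ref{P3} were developed for unbounded deterministic problems by Soravia \cite{SV}. Our use of envelopes and countable pasting follows the weak dynamic programming approach of Bouchard and Touzi \cite{BT}. The idea of imposing the lower terminal condition only along paths with finite payoff appears in discrete time in Wiszniewska-Matyszkiel \cite{WM}.

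\section{Concluding Remarks}
We have characterized the value function by the HJB equation in multi-sector and stochastic growth models whose only shape restriction is monotonicity in capital. In the concave one-sector theory, the role of concavity of the candidate solution is to enforce the boundary condition at zero.

Some questions remain. Our shocks are proportional to the stocks and cannot be controlled, so portfolio choice is not covered. Theorems \ref{T3} and \ref{T4} are proved only without shocks. Finally, our construction gives nearly optimal plans, and we make no claim that the supremum is attained.

\appendix
\section{Proofs of Lemmas}
\begin{proof}[{\bf Proof of Lemma \ref{L1}}]
Let $b$ be the drift of $k$. For a progressively measurable and locally integrable $h\ge0$, put $\xi_i(t)=e^{-\delta t}Z_i(t)\int_0^th_i(s)ds$. The process $\tilde k=k+\xi$ solves the state equation if and only if $h=\Gamma h$, where
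\[(\Gamma h)_i=e^{\delta t}Z_i^{-1}\left[F_i(k+\xi,c)+\delta\xi_i-b_i\right].\]
By Assumption 2, $\Gamma$ preserves order and $\Gamma h\ge0$.

Replace $F_i(k+\xi,c)$ with its upper bound $\gamma(\kappa+|k|+\one\cdot\xi)$. The fixed point equation then becomes, path by path, a linear ordinary differential equation for $\int_0^th$ with nonnegative, locally integrable coefficients. It has a progressively measurable and locally integrable solution $\bar h\ge0$. Hence $\Gamma$ maps the set of progressively measurable processes with $0\le h\le\bar h$ into itself. Modulo null sets, this set is a complete lattice, since essential suprema exist. By Tarski's theorem \cite{TA}, an order-preserving map of a complete lattice into itself has a fixed point.
\end{proof}

\begin{proof}[{\bf Proof of Lemma \ref{L2}}]
Let $Y\ge0$ be a continuous supermartingale, $0<a<1$, and $\mu>0$. H\"older's inequality and optional stopping give
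\begin{equation}\label{HOL}
\E[e^{-\mu\tau_j}Y(\tau_j)^a]\le Y(0)^a\left(\E e^{-\mu\tau_j/(1-a)}\right)^{1-a}\to0.
\end{equation}

For an admissible pair, put $Y(t)=e^{-\gamma t}(\kappa+|k(t)|)$ and $R(t)=e^{-\gamma t}|F(k(t),c(t))^-|$. Since $\one\cdot b\le\gamma(\kappa+|k|)-|F^-|$, both $Y$ and $Y+\int_0^\cdot R\,dt$ are nonnegative local supermartingales, and hence supermartingales. Claim i) follows from (\ref{HOL}) with $a=\alpha$ and $\mu=\rho-\alpha\gamma$.

We also have $\E Y(t)\le Y(0)$ and $\E\int_0^\infty R\,dt\le Y(0)$. Under Assumption 4, $e^{-\rho t}u^+\le Me^{-\mu t}(Y^\alpha+R^\alpha)$ with the same $\mu$. H\"older's inequality now gives iii).

For ii), monotonicity gives $V^*(k+\zeta^z)^-\le M(1+\sum_i(\zeta^z_i)^{-\beta})$. Choose $\beta'>\beta$ that still satisfies the inequality imposed on $\beta$. Then $e^{-\rho t}\zeta^z_i(t)^{-\beta'}$ is a supermartingale. Apply (\ref{HOL}) to it with $a=\beta/\beta'$ and $\mu=\rho(1-a)$.
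\end{proof}

\end{document}
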